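\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\qo}{\mathbf 1}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

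\title{The Geometry of Infinite Ambiguity in Two Calibrated Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sets of $k$ real point pairs in two calibrated images that admit infinitely many essential matrices. There is no genericity assumption and no restriction on $k$. The ambiguity occurs exactly when the face-splitting matrix of the pairs has rank at most four, or the pairs belong to one of nine explicit families. For $k\ge 7$ pairs in general position only one family remains, that of isogonal conjugates on a cubic curve. It yields scenes with arbitrarily many points in general position that can be deformed continuously without changing either image. We also classify the inputs with infinitely many complex solutions.
\end{abstract}

\maketitle

\section{Introduction}

A real $3\times3$ matrix is \emph{essential} if it equals $[t]_\times R$ with $t\neq0$ and $R\in SO(3)$, where $[t]_\times x=t\times x$. Equivalently, it has rank two and equal nonzero singular values. Essential matrices up to scale form a $5$-dimensional manifold $\cE_\RR$, whose Zariski closure in complex $\PP^8$ we denote by $\cE_\CC$. This paper answers the following question.

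\begin{prob}\label{prob:main}
Let $\cP$ be a set of $k$ pairs $(x,y)\in\PP^2_\RR\times\PP^2_\RR$. Call $E\in\cE_\CC$ a \emph{solution} of $\cP$ if
\[
y^\top Ex=0\quad\text{for all }(x,y)\in\cP .
\]
For which $\cP$ are there infinitely many real solutions? For which are there infinitely many complex solutions?
\end{prob}

The pairs are the images of $k$ world points in two calibrated cameras, and a real solution is a candidate for the relative pose of the cameras \cite{HZ}. The case $k=5$ is the \emph{5-point problem}, a basic step in 3D reconstruction \cite{Nister}. Generic input to it has ten complex solutions. Problem~\ref{prob:main} asks when no algorithm can reduce the relative pose to a finite list.

The solutions lie in the null space of the $k\times 9$ face-splitting matrix $Z_k$ with rows $x^\top\otimes y^\top$. Connelly, Agarwal, Ergur and Thomas \cite{CAET} studied the rank of $Z_k$ in order to understand ill-posedness in two-view geometry. As they point out for uncalibrated cameras, rank drop is only one source of infinitely many solutions. The other is a null space in special position with respect to the variety being searched. We determine this second source completely for calibrated cameras.

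\begin{thm}\label{thm:intro}
A set $\cP$ of real point pairs has infinitely many real solutions if and only if $\rank(Z_k)\le4$, or $\cP$ has one of the nine types of Definition~\ref{def:types}, subject to the inequalities \eqref{eq:ineq} for two of the types.
\end{thm}

The configurations in which five rows of $Z_k$ are dependent are described in \cite[Theorems 4.2 and 5.1]{CAET}. Together with that description, Theorem~\ref{thm:intro} answers Problem~\ref{prob:main} in terms of the image points alone. The following example shows that the answer is not confined to visibly degenerate data.

\begin{ex}\label{ex:cubic}
Take any number of real points $x$, with nonzero coordinates, on the smooth cubic
\[
(x_1+x_2+x_3)\Bigl(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}\Bigr)=3,
\]
and pair each with $y=(1/x_1,1/x_2,1/x_3)$. Every matrix
\[
E=\begin{bmatrix}d_1&1&1\\1&d_2&1\\1&1&d_3\end{bmatrix},\qquad d_1+d_2+d_3=0,\quad d_1d_2d_3=-2,
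\]
satisfies $y^\top Ex=0$ for all these pairs. It is symmetric, traceless and singular. So its eigenvalues are $\lambda,-\lambda,0$, and it is essential.
\end{ex}

\subsection{Related work}
Kruppa \cite{Kruppa} showed that five pairs leave finitely many possibilities in general. The count of ten is due to Demazure \cite{Demazure} and to Faugeras and Maybank \cite{FM}.

A long line of work concerns \emph{critical configurations}, the scenes that admit a second reconstruction. For calibrated cameras see Krames \cite{Krames}, Wunderlich \cite{Wunderlich}, Maybank \cite{Maybank}, Philip \cite{Philip}, and Kahl and Hartley \cite{KH}, who characterize the critical surfaces for two views. Some inputs with infinitely many solutions, such as those from a pure rotation, are well known, and the orthogonal cones that we call Thales conics are classical. We claim no priority for individual examples. We know of no earlier classification of the inputs with infinitely many solutions.

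Fan, Kileel and Kimia \cite{FKK} describe the scenes at which the 5-point problem has infinite condition number, and a polynomial that vanishes on their images. This does not distinguish a multiple solution from a curve of solutions. Rank drop of $Z_k$ is treated in \cite{CAET} for $k\le6$ and in \cite{CTV} for $k=7,8,9$.

Agarwal, Lee, Sturmfels and Thomas \cite{ALST} proved that four pairs have at least one real solution. Our Theorem~\ref{thm:four} gives infinitely many, for arbitrary linear equations. The cohomology class in its proof is closely related to the one behind Gonz\'alez's computation of the symmetric topological complexity of $SO(3)$ \cite{Gonzalez}.

Our main tool is the model of $\cE_\CC$ by symmetric $4\times4$ matrices, due to Fl{\o}ystad, Kileel and Ottaviani \cite{FKO}. In this model a curve of solutions is a singular curve of a quartic symmetroid. Such surfaces were studied by Hels{\o} \cite{Helso}. We borrow from him and from Wall \cite{Wall} the use of base points of the associated web of quadrics.

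\subsection*{Summary of results and organization of the paper.}
Section~\ref{sec:pre} records the allowed changes of coordinates, and Section~\ref{sec:quat} sets up the symmetric matrix model. In Section~\ref{sec:four}, {\bf Theorem~\ref{thm:four}} shows that $\rank(Z_k)\le4$ always gives infinitely many real solutions.

Section~\ref{sec:five} treats $\rank(Z_k)\ge5$. Its central result is {\bf Theorem~\ref{thm:main}}, the classification for both real and complex solutions. Theorem~\ref{thm:intro} is the combination of these two theorems. {\bf Corollary~\ref{cor:general}} specializes the classification to general position, and {\bf Corollary~\ref{cor:scene}} produces deformable scenes lying in front of both cameras. Section~\ref{sec:suff} exhibits the solutions for each type, and Section~\ref{sec:nec} proves that the list is complete. The standard facts used there are collected in Appendix~\ref{app}.

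\subsection*{A note about computations.}
No proof depends on a computer. The identities between bilinear forms are expansions of the three rules in \eqref{eq:rules}.

\section{Preprocessing the input}\label{sec:pre}

We write $(x,y)$ for a typical pair of $\cP$ and choose real representatives. Subscripts denote coordinates, and $e_1,e_2,e_3$ is the standard basis. We abbreviate
\[
X=x_1+ix_2,\qquad Y=y_1+iy_2 .
\]
A matrix $E$ is identified with the bilinear form $y^\top Ex$. Let $\cN$ be the space of complex bilinear forms vanishing on $\cP$. It is stable under complex conjugation and has dimension $9-\rank(Z_k)$. We call a complex subspace \emph{real} if it is stable under conjugation.

A \emph{change of frames} applies an orthogonal matrix to all the $x$'s and another to all the $y$'s, and possibly exchanges the two images. It changes neither $\rank(Z_k)$ nor the number of real or complex solutions. A rotation about the third axis multiplies $X$ or $Y$ by a complex number of modulus one.

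A complex linear form that is not a multiple of a real form vanishes at exactly one point of $\PP^2_\RR$. We use this often, along with the following description of essential matrices.

\begin{lem}\label{lem:pencil}
The essential matrices with right kernel $e$ and left kernel $e'$ (the \emph{epipoles}) are the maps $x\mapsto\Phi(e\times x)$, where $\Phi:e^\perp\to e'^\perp$ is a similarity. Such a matrix vanishes on $(x,y)$ if and only if $\Phi(e\times x)$ and $e'\times y$ are linearly dependent.
\end{lem}

\begin{proof}
The nonzero singular values of $E$ are equal exactly when $E:e^\perp\to e'^\perp$ is a similarity, and $[e]_\times$ is a similarity of $e^\perp$. The second claim holds because $\Phi(e\times x)\perp e'$.
\end{proof}

As in \cite{CAET}, $\cP$ is in \emph{general position} if neither image has three collinear points or six points on a conic, and no five pairs are related by a homography.

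\section{Quaternions and symmetric matrices}\label{sec:quat}

Let $\HH$ be the quaternions, with basis $\qo,\qi,\qj,\qk$ and conjugation $p\mapsto p^*$, and identify $\RR^3$ with the span of $\qi,\qj,\qk$. Put $V=\HH\otimes\CC$, with the standard \emph{bilinear} form $\langle\cdot,\cdot\rangle$. A bar always denotes complex conjugation. If $\langle p,p\rangle=1$, then $R(p)x=pxp^*$ is a rotation, possibly complex.

We identify $S^2V$ with symmetric $4\times4$ matrices by $p\circ q=(pq^\top+qp^\top)/2$. Thus $p\circ q$ has trace $\langle p,q\rangle$, and the matrices of rank at most two are exactly the products $p\circ q$. We write $p^2=p\circ p$ and call it a \emph{square}.

Send $p\circ q$ to the bilinear form $\langle y,pxq^*\rangle$, which is symmetric in $p$ and $q$. For $u,v\in\CC^3$ this gives
\begin{equation}\label{eq:rules}
\begin{gathered}
\qo^2\mapsto x\cdot y,\qquad \qo\circ u\mapsto u\cdot(x\times y),\\
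u\circ v\mapsto (u\cdot x)(v\cdot y)+(v\cdot x)(u\cdot y)-(u\cdot v)(x\cdot y).
\end{gathered}
\end{equation}

\begin{lem}[\cite{FKO}]\label{lem:model}
This map is an isomorphism from traceless symmetric $4\times4$ matrices to $3\times3$ matrices. It identifies $\cE_\CC$ with $\{p\circ q:\langle p,q\rangle=0\}$, and $\cE_\RR$ with the products of real orthogonal $p,q$. Changes of frames correspond to the action of $O(4)$ on $\HH$.
\end{lem}

\begin{proof}
By \eqref{eq:rules} the map is onto, with kernel spanned by $\qo^2+\qi^2+\qj^2+\qk^2$. If $\langle p,p\rangle=1$, the vectors orthogonal to $p$ are $tp$, or equally $pa$, with $t,a\in\CC^3$, and
\begin{equation}\label{eq:ess}
p\circ tp\mapsto[t]_\times R(p),\qquad p\circ pa\mapsto R(p)[a]_\times .
\end{equation}
This gives $\cE_\RR$. The variety $\langle p,q\rangle=0$ is irreducible with dense real points, which gives $\cE_\CC$. Finally, left and right multiplication by unit quaternions rotate the two images, and $p\mapsto p^*$ exchanges them.
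\end{proof}

From now on we also regard $\cN$ as a subspace of $S^2V$. The solutions are its elements of rank at most two. For the isotropic vectors $\xi=\qo+i\qk$ and $\eta=\qi+i\qj$ we have
\begin{equation}\label{eq:null}
\xi^2\mapsto2\bar XY,\qquad \xi\circ\eta\mapsto2i\,x_3Y,\qquad \xi\circ\bar\eta\mapsto2i\,\bar Xy_3 .
\end{equation}
Every nonzero isotropic vector becomes a multiple of $\xi$ after a change of frames.

\begin{lem}\label{lem:normal}
Let $V=L\oplus M$ with $\dim L=\dim M=2$, and suppose that complex conjugation preserves the set $\{L,M\}$. After a change of frames,
\[
L=\operatorname{span}(\qo+\sigma\qk,\ \qi+\tau\qj),\qquad M=\operatorname{span}(\qo-\sigma\qk,\ \qi-\tau\qj),
\]
where $(\sigma,\tau)=(s,t)$ or $(is,it)$ with $0<s\le t\le1$.
\end{lem}

\begin{proof}
Suppose $L$ and $M$ are real. The singular value decomposition gives real orthonormal bases $l_1,l_2$ and $m_1,m_2$ with $\langle l_1,m_2\rangle=\langle l_2,m_1\rangle=0$ and $\langle l_j,m_j\rangle\ge0$. The four vectors $l_j\pm m_j$ are mutually orthogonal, and $|l_j-m_j|\le|l_j+m_j|$.

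Suppose $M=\bar L$. Takagi's factorization gives a basis $l_1,l_2$ of $L$, orthonormal for the Hermitian form, with $\langle l_1,l_2\rangle=0$ and $\langle l_j,l_j\rangle\ge0$. The four vectors $\Re l_j,\Im l_j$ are mutually orthogonal, and $|\Im l_j|\le|\Re l_j|$.

In both cases the four vectors span $V$, so they are nonzero. Take them as coordinate axes.
\end{proof}

In this normal form we put
\begin{gather*}
a_1=\tau+\sigma,\quad a_2=1-\sigma\tau,\quad b_1=\tau-\sigma,\quad b_2=1+\sigma\tau,\\
\varepsilon=(1+\sigma^2)(1+\tau^2)=a_1^2+a_2^2=b_1^2+b_2^2 .
\end{gather*}
The numbers $a_2,b_2,a_1^2,b_1^2,b_1/a_1$ are real, and $\varepsilon\ge0$. If $\sigma\ne\tau$, none of $a_1,a_2,b_1,b_2$ is zero.

\begin{lem}\label{lem:forms}
Let $L,M$ be as in Lemma~\ref{lem:normal}.
\begin{enumerate}
\item If $\sigma=\tau=1$, then $L\circ M$ is spanned by the forms $x_1y_1,\ x_1y_3,\ x_2y_2,\ x_3y_2$. Otherwise its traceless part is spanned by
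\begin{equation}\label{eq:LM}
\begin{gathered}
a_2x_2y_3-b_2x_3y_2,\qquad a_1x_1y_3-b_1x_3y_1,\\
-a_1b_1x_1y_1+a_2b_2x_2y_2+(a_2^2-b_1^2)x_3y_3 .
\end{gathered}
\end{equation}
\item If $\sigma=\tau=i$, then $S^2L\oplus S^2M$ is the space of forms not involving $y_3$. Otherwise its traceless part is spanned by
\begin{equation}\label{eq:LLMM}
\begin{gathered}
x_1y_2,\qquad x_2y_1,\qquad b_2x_2y_3-a_2x_3y_2,\qquad a_1x_3y_1-b_1x_1y_3,\\
a_1b_1x_1y_1+a_2b_2x_2y_2+\varepsilon x_3y_3 .
\end{gathered}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The space $L\circ M$ has the basis
\[
\qo\circ\qi-\sigma\tau\,\qj\circ\qk,\quad \tau\,\qo\circ\qj-\sigma\,\qk\circ\qi,\quad \qo^2-\sigma^2\qk^2,\quad \qi^2-\tau^2\qj^2,
\]
with traces $0,0,1-\sigma^2,1-\tau^2$. The space $S^2L\oplus S^2M$ has the basis
\[
\qo\circ\qk,\quad \qi\circ\qj,\quad \qo\circ\qi+\sigma\tau\,\qj\circ\qk,\quad \tau\,\qo\circ\qj+\sigma\,\qk\circ\qi,\quad \qo^2+\sigma^2\qk^2,\quad \qi^2+\tau^2\qj^2,
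\]
with traces $0,0,0,0,1+\sigma^2,1+\tau^2$. Apply \eqref{eq:rules} to the traceless combinations.
\end{proof}

\section{$\rank(Z_k)\le4$}\label{sec:four}

Over $\CC$ this case is a dimension count. Over $\RR$ we need a topological argument.

\begin{thm}\label{thm:four}
Any four real linear equations on $3\times3$ matrices have infinitely many solutions in $\cE_\RR$. In particular, if $\rank(Z_k)\le4$, then $\cP$ has infinitely many real solutions.
\end{thm}

\begin{proof}
The orthonormal pairs $(p,q)$ in $\HH$ form the simply connected manifold $S^3\times S^2$, via $(p,q)\mapsto(p,p^*q)$. By Lemma~\ref{lem:model}, $\cE_\RR$ is its quotient by the free action of the group $D\subset O(2)$ of the eight signed permutations. So $\pi_1(\cE_\RR)=D$. The rotation subgroup $C\cong\ZZ/4$ preserves orientation, since $SO(2)$ is connected, while $(p,q)\mapsto(p,-q)$ reverses it. Hence the orientation character is the determinant. Let $\widetilde\ZZ$ denote the integers twisted by it.

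Let $\Lambda$ be the tautological line bundle on $\cE_\RR$, identified with its dual. The four equations define a section of the orientable bundle $\Lambda^{\oplus4}$. If its zero set $T$ were finite, the Euler class of $\Lambda^{\oplus4}$ would come from $H^4(\cE_\RR,\cE_\RR\setminus T;\ZZ)$. This group is zero because $\dim\cE_\RR=5$. It therefore suffices to show that the Euler class is nonzero.

Splitting $\RR^3=\operatorname{im}E\oplus\ker E^\top$ gives $\Lambda^{\oplus4}=F\oplus F'$, where
\[
F=\Lambda\otimes\operatorname{im}E,\qquad F'=(\Lambda\otimes\ker E^\top)\oplus\Lambda .
\]
The map $E\mapsto Ee_3$ is a section of $F$. By \eqref{eq:ess} it equals $R(p)(a\times e_3)$ with $a=p^*q$. So it vanishes transversally along the lens space $K=\{(p,p\qk)\}/C$, whose fundamental group is $C\subset D$.

On $K$ the bundle $\ker E^\top$ is trivialized by $R(p)e_3$. The bundle $\Lambda|_K$ is nontrivial, because $(p,q)\mapsto(q,-p)$ changes the sign of $p\circ q$. Thus $F'|_K=\Lambda\oplus\Lambda$, and its Euler class is the integral Bockstein of $w_1(\Lambda|_K)\neq0$. This is nonzero because $H^1(K;\ZZ)=0$. Let $\zeta\neq0$ be its Poincar\'e dual in $H_1(K;\ZZ)=C$.

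By the product formula for Euler classes, the Poincar\'e dual of the Euler class of $F\oplus F'$ is, up to sign, the image of $\zeta$ in $H_1(\cE_\RR;\widetilde\ZZ)$. The projection $D=C\rtimes\{\pm1\}\to C$ is a crossed homomorphism for the determinant. It defines a class in $H^1(\cE_\RR;C\otimes\widetilde\ZZ)$ whose value on the image of $\zeta$ is $\zeta$. Hence that image is nonzero.
\end{proof}

\section{$\rank(Z_k)\ge5$}\label{sec:five}

\subsection{The nine types}

Let $u,v\in\RR^3$ be unit vectors with $w=u\cdot v\in(0,1)$. The \emph{Thales conic} $T(u,v)$ is the set of points from which $u$ and $v$ are seen at a right angle:
\[
T(u,v)=\{x:(x\times u)\cdot(x\times v)=0\}.
\]
It is a smooth conic through $u$ and $v$, with the \emph{standard parametrization}
\[
x(t)=u+t\,\frac{u\times v}{\sqrt w}+t^2v,\qquad t\in\RR\cup\{\infty\}.
\]
For $u,v=(\cos\phi,\pm\sin\phi,0)$ with $0<\phi<\pi/4$, its equation is
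\begin{equation}\label{eq:thales}
-x_1^2\sin^2\phi+x_2^2\cos^2\phi+x_3^2\cos2\phi=0 .
\end{equation}

\begin{defn}\label{def:types}
We say that $\cP$ has one of the following \emph{types} if the stated condition holds after a change of frames.
\begin{enumerate}
\item[I.] \emph{Two fixed epipoles.} There are points $e,e'$ such that every pair has $x=e$ or $y=e'$.

\item[II.] \emph{One fixed epipole.} There are distinct lines $\ell_1,\ell_2$ through a point $e$, and distinct points $c_1,c_2$, such that every pair has $x=e$, or lies in $\ell_1\times\{c_1\}$ or $\ell_2\times\{c_2\}$.

\item[III.] \emph{Fixed rotation.} Every pair has $x=y$ or $x_3=y_3=0$.

\item[IV.] \emph{Planar motion.} The vectors $(Xy_3,\ x_3Y)\in\CC^2$ are real multiples of a single vector.

\item[V.] \emph{Inscribed angle.} For some $m,r\in\CC$ with $r\ne0$, every pair satisfies
\[
Xy_3=0,\qquad \bar XY=x_3(mY+r\bar Y).
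\]

\item[VI.] \emph{Degenerate Thales.} For some $c,\delta\in\RR$ with $\delta\ne0$, every pair satisfies
\[
x_1y_3=x_2y_3=0,\qquad x_1y_2=c\,x_2y_1,\qquad x_3y_1=\delta(c\,x_1y_1+x_2y_2).
\]

\item[VII.] \emph{Conic and line.} For some $0<\alpha<\beta$ with $\alpha+\beta\le\pi/2$, every pair satisfies either
\[
y=\Bigl(\frac{\sin\beta}{\sin\alpha}x_1,\ \frac{\cos\beta}{\cos\alpha}x_2,\ x_3\Bigr),\qquad
x_1^2\sin^2\beta=x_2^2\cos^2\beta+x_3^2(\cos^2\beta-\sin^2\alpha),
\]
or $x_3=y_3=0$ and $x_2y_2=x_1y_1\tan\alpha\tan\beta$.

\item[VIII.] \emph{Thales.} Every pair has the form $(x(t),y(\rho t))$. Here $\rho\ne0$ is a real constant, and $x(t),y(t)$ are the standard parametrizations of Thales conics $T(u,v)$, $T(u',v')$. We put $w=u\cdot v$ and $w'=u'\cdot v'$.

\item[IX.] \emph{Isogonal.} There are three linearly independent real symmetric traceless matrices $S$ such that $y^\top Sx=0$ for every pair.
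\end{enumerate}
\end{defn}

In type V, apart from pairs with $x=e_3$, the point $y$ moves on the line $y_3=0$ while $x$ moves on a circle at twice its angular speed.

Type VIII says that $x\in T(u,v)$ and $y=Hx$, where the real homography $H$ carries $T(u,v)$ to $T(u',v')$, $u$ to $u'$ and $v$ to $v'$. Indeed, such an $H$ acts on the parameter by a M\"obius map fixing $0$ and $\infty$.

For type IX, take four great circles with unit normals $n_1,\dots,n_4$, no three concurrent. Points $x,y$ are \emph{isogonal conjugates} for this quadrilateral when $(n_j\cdot x)(n_j\cdot y)$ does not depend on $j$. Such pairs have type IX, with $S=n_jn_j^\top-n_4n_4^\top$. Example~\ref{ex:cubic} is an instance.

\begin{thm}\label{thm:main}
Suppose $\rank(Z_k)\ge5$.
\begin{enumerate}
\item $\cP$ has infinitely many complex solutions if and only if it has one of the types \textup{I--IX}, or all the points of one image are collinear.
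\item $\cP$ has infinitely many real solutions if and only if it has one of the types \textup{I--IX}, where for types \textup{VI} and \textup{VIII} we require, respectively,
\begin{equation}\label{eq:ineq}
(1-c^2)\delta^2<1,\qquad\qquad ww'<\rho^2<\frac1{ww'} .
\end{equation}
\end{enumerate}
\end{thm}

We draw two consequences before giving the proof.

\begin{cor}\label{cor:general}
Let $k\ge5$, and suppose that neither image has three collinear points. Then $\cP$ has infinitely many complex solutions if and only if it has type \textup{III}, \textup{VII}, \textup{VIII} or \textup{IX}. If $k\ge7$ and $\cP$ is in general position, then it has infinitely many solutions, real or complex, if and only if it has type \textup{IX}.
\end{cor}

\begin{proof}
Given five pairs, multiply the line through the $x$'s of two of them by the line through the $y$'s of two others. This form vanishes on exactly four of the five pairs. So $\rank(Z_k)\ge5$. In types I, II, IV, V and VI, some product of a real linear form in $x$ and one in $y$ vanishes on $\cP$, which forces $k\le4$. In types III, VII and VIII, all but at most two pairs are related by a homography.
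\end{proof}

\begin{cor}\label{cor:scene}
For every $k$ there is a continuous one-parameter family of pairwise non-similar scenes, each consisting of two calibrated cameras and $k$ points in front of both, that all produce the same $k$ point pairs in general position.
\end{cor}

\begin{proof}
Use Example~\ref{ex:cubic}. Any homography $H$ satisfies $y=Hx$ at only finitely many points of the cubic. Otherwise the quadratic forms $x_j(Hx)_j$, $j=1,2,3$, would agree on an irreducible cubic, hence identically, forcing $H=0$. Both $x$ and $y$ run over this cubic. So $k$ pairs in general position can be chosen one at a time in any open arc of it.

Take an arc $[t_s]_\times R_s$ of distinct solutions with $|t_s|=1$. Choose a pair $(x,y)$ on the cubic for which $t_0,R_0x,y$ are pairwise independent. These vectors are coplanar, so $\mu y=\lambda R_0x+t_0$ for unique $\lambda,\mu\neq0$. Choose the signs of $x,y$ so that $\lambda,\mu>0$, and rotate the cameras so that $x$ and $y$ are their viewing directions.

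For nearby pairs and small $s$, the equation $\mu y=\lambda R_sx+t_s$ still has a positive solution, which depends continuously on $s$. The world points $\lambda x$ then lie in front of both cameras $[I\,|\,0]$ and $[R_s\,|\,t_s]$. The scenes are not similar, since their essential matrices differ.
\end{proof}

\subsection{The solutions of each type}\label{sec:suff}

\begin{lem}\label{lem:easy}
Types \textup{I--V}, \textup{VII} and \textup{IX} have infinitely many real solutions.
\end{lem}

\begin{proof}
\emph{Type} I. Every essential matrix with epipoles $e,e'$ is a solution.

\emph{Type} II. By Lemma~\ref{lem:pencil}, there is a solution with epipoles $e,e'$ whenever the lines $e'c_1$ and $e'c_2$ meet at the same spherical angle as $\ell_1$ and $\ell_2$. This angle takes every value in $[0,\pi/2]$ as $e'$ runs around any small circle centered at $c_1$.

\emph{Type} III. Take $[t]_\times$ with $t\perp e_3$.

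\emph{Type} IV. Let the single vector be $(A,B)$. The form $\Re(\zeta Xy_3+\zeta'x_3Y)$ is essential when $|\zeta|=|\zeta'|=1$. It is a solution when $\Re(\zeta A+\zeta'B)=0$. If, say, $|A|\le|B|$, this can be solved for $\zeta'$ for every $\zeta$.

\emph{Type} V. For $|\zeta|=1$, let $R$ be the rotation $X\mapsto\zeta X$. Let $e=(\Re P,\Im P,1)$ with $\bar P=m-\bar r\zeta^2$. For every pair,
\begin{align*}
y^\top R[e]_\times x&=\Im(\bar\zeta\bar XY)-x_3\Im(\bar\zeta\bar PY)+y_3\Im(\bar PX)\\
&=x_3\Im(\bar r\zeta Y+r\bar\zeta\bar Y)=0 .
\end{align*}
The epipole $e$ varies with $\zeta$.

\emph{Type} VII. Put $\sigma=\tan\frac{\beta-\alpha}2$ and $\tau=\tan\frac{\beta+\alpha}2$. Then
\begin{equation}\label{eq:angles}
(a_1,a_2,b_1,b_2)=\sqrt\varepsilon\,(\sin\beta,\cos\beta,\sin\alpha,\cos\alpha),
\end{equation}
and the pairs of type VII are exactly the real zeros of the forms \eqref{eq:LM}. Every real $p\in L$ is orthogonal to some real $q\in M$, and $p\circ q$ is then a solution.

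\emph{Type} IX. The determinant is a real cubic form on the span of the three matrices, so it has infinitely many zeros in $\PP^2_\RR$. A nonzero singular symmetric traceless real matrix is essential.
\end{proof}

\begin{lem}\label{lem:ineq}
Suppose $\rank(Z_k)\ge5$ and $\cP$ has type \textup{VI} or \textup{VIII}. Then it has infinitely many complex solutions. It has infinitely many real solutions if and only if the corresponding inequality in \eqref{eq:ineq} holds.
\end{lem}

\begin{proof}
\emph{Type} VI. The four defining forms span $\cN$, which consists of the matrices
\[
E=\begin{bmatrix}-\delta cz_4&-cz_3&z_4\\ z_3&-\delta z_4&0\\ z_1&z_2&0\end{bmatrix}.
\]
If $z_4=0$, then $E$ is essential only when $z_1z_2=0$ and $(1-c^2)z_3^2+z_1^2=z_2^2$. This is a finite set. If $z_4=1$, then $E$ is singular exactly when its third row is $r$ times its second, for some $r$. The first two rows are orthogonal. So $E$ is essential exactly when $1+c^2(z_3^2+\delta^2)=(1+r^2)(z_3^2+\delta^2)$, that is,
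\[
r^2=\frac1{z_3^2+\delta^2}-(1-c^2).
\]
This has infinitely many real solutions if and only if $(1-c^2)\delta^2<1$.

\emph{Type} VIII. At least five values of $t$ occur. So $\cN$ is the $4$-dimensional space of all $E$ with $y(\rho t)^\top Ex(t)\equiv0$. Let $H$ be the matrix with $Hx(t)=y(\rho t)$. For $E\in\cN$, the symmetric part of $H^\top E$ is $\mu$ times the matrix of $T(u,v)$, for some scalar $\mu$.

If $\mu=0$, then $E=H^{-\top}[e]_\times$, which is essential only if $H^{-\top}$ is a similarity on $e^\perp$. An ellipsoid other than a sphere has at most two central circular sections. So there are at most two such solutions unless $H$ is a multiple of an orthogonal matrix. In that case $\rho^2=1$, and the inequality holds.

If $\mu\ne0$, the epipoles lie on the two conics, say $e=x(s)$ and $e'=y(s')$. Put $n=(u\times v)/\sqrt w$. Then
\[
x(s)\times x(t)=(t-s)(n_1+tn_2),\qquad n_1=u\times n+s\,u\times v,\quad n_2=u\times v+s\,n\times v .
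\]
A direct calculation gives
\[
n_1\cdot n_2=0,\qquad \frac{|n_2|^2}{|n_1|^2}=\varphi_w(s):=\frac{w+s^2}{1+ws^2}.
\]
For $s=\infty$, divide $n_1,n_2$ by $s$ first. Define $n_1',n_2'$ in the same way from $y(s')$.

By Lemma~\ref{lem:pencil}, a solution with epipoles $e,e'$ is a similarity $\Phi$ with $\Phi(n_1+tn_2)$ parallel to $n_1'+\rho tn_2'$ for all $t$. Up to scale this means $\Phi n_1=n_1'$ and $\Phi n_2=\rho n_2'$. So there is at most one such solution, and there is one exactly when
\[
\varphi_w(s)=\rho^2\varphi_{w'}(s').
\]
The function $\varphi_w$ maps $\RR\cup\{\infty\}$ onto $[w,1/w]$ with finite fibers. Hence this equation has infinitely many real solutions if and only if $[w,1/w]$ and $[\rho^2w',\rho^2/w']$ share more than one point. This is the stated inequality.

\emph{Complex solutions.} In both types the $4$-dimensional space $\cN$ depends algebraically on the parameter $\delta\ne0$ or $\rho\ne0$. It contains infinitely many solutions for an interval of parameter values. By Lemma~\ref{lem:facts}(4), it does so for all values.
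\end{proof}

Finally, suppose that $y_3=0$ for every pair. Then $\bar Xy_3$ is a complex solution by \eqref{eq:null}. So are the infinitely many forms obtained from it by rotating the first camera. This completes the proof of the ``if'' statements in Theorem~\ref{thm:main}.

\subsection{Curves of solutions}\label{sec:nec}

In Lemmas~\ref{lem:lines}--\ref{lem:block} we make the following assumption.
\begin{quote}
$(\ast)$ \ $\dim\cN\le4$, the set $\cP$ has none of the types I--IX, and neither image is contained in a line.
\end{quote}
We will show that under $(\ast)$ there is no curve of solutions. Each case below ends by finding a type for $\cP$, or by contradicting $(\ast)$ in another way.

\subsubsection{Lines and conics}

\begin{lem}\label{lem:lines}
Assume $(\ast)$. Then:
\begin{enumerate}
\item $\cN$ contains no nonzero square, so every solution has rank two in $S^2V$;
\item there is no line of solutions;
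\item $\dim(\cN\cap S^2U)\le2$ for every $3$-dimensional subspace $U\subset V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A traceless square is a multiple of $\xi^2$ after a change of frames. By \eqref{eq:null}, $\bar XY=0$ on $\cP$, which is type I.

(2) By (1) and Lemma~\ref{lem:facts}(1), a line of solutions is $p\circ T$ for a $2$-dimensional subspace $T\subset p^\perp$.

Suppose $p$ is isotropic, say $p=\xi$. Then $p^\perp=\operatorname{span}(\xi,\eta,\bar\eta)$ and $\xi\notin T$. So $T$ contains $\eta+c\xi$ and $\bar\eta+c'\xi$ for some $c,c'$. By \eqref{eq:null}, every pair satisfies
\[
Y(ix_3+c\bar X)=\bar X(iy_3+c'Y)=0 .
\]
If $c$ or $c'$ is nonzero, this is type I. Otherwise it is type IV.

Suppose $\langle p,p\rangle=1$, and put $R=R(p)$. By \eqref{eq:ess}, the vectors $Rx\times y$ are all multiples of one vector $n\in\CC^3\setminus\{0\}$. If $R$ is real, this is type III. If $R$ is not real, at most one pair has $Rx\times y=0$. Indeed, for unit representatives such a pair has $Rx=\pm y$, and two such pairs would make $R$ real. All other pairs satisfy $n\cdot Rx=n\cdot y=0$. After a change of frames they have $x_3=y_3=0$, which gives type IV.

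(3) Suppose $W=\cN\cap S^2U$ has dimension at least $3$. If $U$ is real, we may take $U=\operatorname{span}(\qi,\qj,\qk)$, and \eqref{eq:rules} gives type IX. Otherwise $W\cap\bar W$ has dimension at least $2$ and lies in $S^2(U\cap\bar U)$. A pencil of binary quadratic forms contains a square, contradicting (1).
\end{proof}

\begin{lem}\label{lem:plane}
Assume $(\ast)$. Let $\Gamma$ be an irreducible curve of solutions whose span $W\subset\cN$ has dimension $3$. Then $\Gamma$ is a conic, the $4\times4$ determinant is not identically zero on $W$, and $W$ is not real.
\end{lem}

\begin{proof}
The entries of the adjugate $\adj A$, for $A\in W$, are cubic forms vanishing on $\Gamma$. They are not all zero, since there is no line of solutions. So $\deg\Gamma\le3$.

If $\Gamma$ is a cubic $f=0$, then $\adj A=f(A)C$ for a constant matrix $C\ne0$. From $A\adj A=(\det A)I$ we get $AC=l(A)I$ with $l$ linear. The form $l$ vanishes on $\Gamma$, so $l=0$. Thus all $A\in W$ have a common kernel vector $n$, and $W\subset S^2(n^\perp)$. This contradicts Lemma~\ref{lem:lines}(3).

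So $\Gamma$ is a conic, and $\Gamma=\{p(t)\circ q(t)\}$ by Lemma~\ref{lem:facts}(1). Neither factor is constant, since otherwise all of $\PP(W)$ would consist of solutions. Hence $p(t)$ and $q(t)$ are linear and sweep out $2$-dimensional subspaces $L$ and $M$. By Lemma~\ref{lem:lines}(3), $L\cap M=0$.

On $L\circ M$, the determinant is a constant times the square of the $2\times2$ determinant that cuts out the solutions. So it is not identically zero on $W$, and $\Gamma$ is the set of all solutions in $\PP(W)$.

Suppose $W$ is real. Then $\Gamma$ is stable under conjugation, and so is $\{L,M\}$. Apply Lemmas~\ref{lem:normal} and~\ref{lem:forms}(1). If $\sigma=\tau=1$, permuting coordinates makes $W$ a real hyperplane in the span of $x_1y_3,x_2y_3,x_3y_1,x_3y_2$. This is type IV. Otherwise the forms \eqref{eq:LM} vanish on $\cP$.

If $\sigma=\tau\neq1$, then $b_1=0$ and $a_2\ne0$, and these forms give
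\[
x_1y_3=0,\qquad (x_2-ix_3)(b_2y_2+ia_2y_3)=0 .
\]
This is type I when $b_2\ne0$. When $b_2=0$ it forces $y_3=0$ for every pair.

If $\sigma\ne\tau$, every pair has either $x_3=y_3=0$, or
\[
y=\Bigl(\frac{a_1}{b_1}x_1,\frac{a_2}{b_2}x_2,x_3\Bigr),\qquad -a_1^2x_1^2+a_2^2x_2^2+(a_2^2-b_1^2)x_3^2=0 .
\]
For imaginary $\sigma,\tau$ this quadratic form is positive definite, so both images are collinear. For real $\sigma,\tau$ we obtain type VII, by \eqref{eq:angles}.
\end{proof}

\subsubsection{Two kinds of null spaces}

The next two lemmas exclude the two structures that a space curve of solutions will impose on $\cN$.

\begin{lem}\label{lem:axis}
Assume $(\ast)$ and $\dim\cN=4$. Then $\cN\not\subset L\circ V$ for every $2$-dimensional subspace $L\subset V$.
\end{lem}

\begin{proof}
Suppose $\cN\subset L\circ V$. Then also $\cN\subset\bar L\circ V$. If $L\cap\bar L=0$, it follows that $\cN=L\circ\bar L$. This is impossible, because $p\circ\bar p$ has positive trace. If $L\cap\bar L$ is spanned by a vector $p$, then $p\circ V$ has codimension one in $(L\circ V)\cap(\bar L\circ V)$. So $\cN\cap(p\circ V)$ contains a line of solutions, which is also impossible. Hence $L$ is real, and we may take $L=\operatorname{span}(\qo,\qk)$.

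By \eqref{eq:rules}, the traceless part of $L\circ V$ is spanned by the real and imaginary parts of the coordinates of
\[
\nu=(Xy_3,\ x_3Y,\ \bar XY)\in\CC^3 .
\]
Since $\cN$ has codimension two in it, the vectors $\nu$ of the pairs span a real $2$-dimensional subspace $\Pi\subset\CC^3$. Let $A,B,G:\Pi\to\CC$ be the three coordinates, regarded as $\RR$-linear maps.

If $(A,B)$ is not injective, we have type IV, so assume that it is injective. If $G=0$, we have type I. If $A=0$, then $B$ is bijective and $G=mB+r\bar B$ for some $m,r$. This is type V, or type I when $r=0$. The case $B=0$ follows by exchanging the images. So $A,B,G$ are all nonzero.

Modulo $e_3\otimes e_3$, the tensor $x\otimes y$ is a linear function of $\nu$ and $XY$. Moreover,
\begin{equation}\label{eq:XY}
XY=GA/\bar A\ \text{ if }A\ne0,\qquad XY=\bar GB/\bar B\ \text{ if }B\ne0,\qquad XY=0\ \text{ if }\nu=0 .
\end{equation}
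So the pairs whose $\nu$ lie on one real line through the origin span at most one dimension modulo $e_3\otimes e_3$.

For every pair, $\bar AB\bar G=x_3y_3|XY|^2$ is real. If the cubic form $\Im(\bar AB\bar G)$ were nonzero on $\Pi$, all the $\nu$ would lie on three lines, giving $\rank(Z_k)\le4$. So $\bar AB\bar G$ is a nonzero real cubic form on $\Pi$.

Call a linear factor \emph{flat} if it is a complex multiple of a real form. By unique factorization, either all three factors are flat, or exactly one is flat and the other two are conjugate up to a scalar. This leaves four cases.

\emph{All three are flat.} Rotate the cameras so that $A$ and $B$ are real-valued. Then $G$ is real-valued, and \eqref{eq:XY} gives $XY=G$ for every pair. So $\rank(Z_k)\le3$.

\emph{Only $A$ is flat.} Then $G=cB$, so $Y(\bar X-cx_3)=0$. This is type I.

\emph{Only $B$ is flat.} Then $G=c\bar A$, so $\bar X(Y-cy_3)=0$. This is type I.

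\emph{Only $G$ is flat.} Then $B=cA$ and $A$ is bijective. Rotate the second camera so that $c>0$, which makes $G$ real-valued. Then rotate both cameras by the same angle so that $G=cd\Re A$ with $d>0$. A pair with $\nu=0$ is $(e_3,e_3)$, and every other pair has $A,B\ne0$. So we can scale every pair to have $x_3=y_3=1$, and then
\[
Y=cX,\qquad |X|^2=d\Re X .
\]
This circle is the Thales conic of the points $e_3$ and $(d,0,1)$. The homography $\operatorname{diag}(c,c,1)$ carries it to the Thales conic of $e_3$ and $(cd,0,1)$. This is type VIII.
\end{proof}

\begin{lem}\label{lem:block}
Assume $(\ast)$ and $\dim\cN=4$. Then $\cN\not\subset S^2L\oplus S^2M$ for every pair $L,M$ as in Lemma~\ref{lem:normal}.
\end{lem}

\begin{proof}
Suppose the inclusion holds, and apply Lemmas~\ref{lem:normal} and~\ref{lem:forms}(2).

\smallskip
\emph{Case 1: $\sigma=\tau=i$.} After exchanging the images, no form in $\cN$ involves $x_3$. So the tensors $(x_1,x_2)\otimes y$ span a $2$-dimensional space. Put $e=e_3$, and consider the pairs with $x\ne e$.

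If they all have the same $y$, we have type I. If their $x$'s lie on one line through $e$, then their $y$'s are collinear. Change frames so that $e=e_1$ and the two lines are $x_3=0$ and $y_3=0$. Then $x_3Y=0$ and $Xy_3$ is real for every pair, which is type IV. Otherwise two of the tensors differ in both factors. Their span contains no further rank one tensor up to scale, and we have type II.

\smallskip
\emph{Case 2: $\sigma=\tau\ne i$.} Here $b_1=0$ and $\varepsilon=b_2^2\ne0$. Put $c=a_2/b_2\in\RR$, and rename the coordinates $2,3,1$ as $1,2,3$ in both images. The span of \eqref{eq:LLMM} becomes the span of
\[
\bar Xy_3,\qquad \bar X(cy_1+iy_2),\qquad\text{their conjugates},\qquad x_3y_1 .
\]
The hyperplane $\cN$ in this span contains $\bar X\,l(y)$ for some nonzero combination $l$ of $y_3$ and $cy_1+iy_2$. If $l$ is not a multiple of a real form, we have type I. Otherwise we may assume $l=y_3$. This is automatic if $c\ne0$. If $c=0$, it is achieved by rotating the second camera about its first axis, which preserves the span.

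Thus $Xy_3=0$ on $\cP$, and the vectors
\[
\bigl(\bar X(cy_1+iy_2),\ x_3y_1\bigr)\in\CC\times\RR
\]
are real multiples of a single vector $(\gamma,\delta)$. If $\gamma=0$, every pair has $X=0$ or $y_2=y_3=0$, which is type I. Otherwise rotate the first camera about its third axis and rescale so that $\gamma=1$. We obtain type VI if $\delta\ne0$, and type IV if $\delta=0$.

\smallskip
\emph{Case 3: $\sigma\ne\tau$.} Substitute $y=Hz$, with the real matrix $H=\operatorname{diag}(b_1/a_1,b_2/a_2,1)$. The span of \eqref{eq:LLMM} becomes the span of the three coordinates of $x\times z$ and the symmetric forms
\[
g=x_1z_2+x_2z_1,\qquad h=b_1^2x_1z_1+b_2^2x_2z_2+\varepsilon x_3z_3 .
\]
Since $\cN$ is a real hyperplane in this span, there is a nonzero vector $(\omega,\gamma,\delta)\in\RR^3\times\RR\times\RR$ such that every pair satisfies
\[
(x\times z,\ g,\ h)=\lambda\,(\omega,\gamma,\delta)
\]
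for some $\lambda\in\RR$ depending on the pair. We will use that the conditions
\begin{equation}\label{eq:dagger}
x_1y_2=x_2y_1=0,\qquad x_3y_1=\kappa\,x_1y_3\quad\text{for a real constant }\kappa
\end{equation}
give type IV after exchanging the coordinates $1$ and $3$ in both images. They hold if $\gamma=0$ and $\omega_2=\omega_3=0$.

\emph{Suppose $\omega=0$.} By the last remark we may assume $\gamma\neq0$. Every pair has $y=Hx$, with $x$ on the conic $\gamma h(x,x)=\delta g(x,x)$. This conic has the block diagonal matrix $\operatorname{diag}(S,\tr S)$, where the $2\times2$ block $S$ has diagonal entries $b_1^2,b_2^2$. Its image under $H$ has a matrix $\operatorname{diag}(S',\tr S')$, where $S'$ is congruent to $S$ and has diagonal entries $a_1^2,a_2^2$. Both traces equal $\varepsilon$.

If $\varepsilon=0$, each conic is a pair of perpendicular lines through $e_3$. Rotate the cameras so that these are the coordinate lines and $H$ is again diagonal. Then \eqref{eq:dagger} holds. If $\varepsilon>0$ and $\det S\ge0$, the conic has at most one real point, which is impossible. If $\varepsilon>0$ and $\det S<0$, then after rotation and scaling both conics have the form \eqref{eq:thales}. Their distinguished points $u,v$ and $u',v'$ are their intersections with the lines $x_3=0$ and $y_3=0$. Since $H$ matches these lines, we have type VIII.

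\emph{Suppose $\omega\ne0$.} A pair with $\lambda=0$ has $z=x$, at a real base point of the pencil of conics spanned by $g$ and $h$. Since $b_2^2>0$ and $\varepsilon\ge0$, every real base point satisfies $x_2=0$ and $b_1^2x_1^2+\varepsilon x_3^2=0$. So there are at most two, and there are two only if $b_1^2<0<\varepsilon$.

A pair with $\lambda\ne0$ has $x,z\in\omega^\perp$. On $\omega^\perp\times\omega^\perp$ we have $x\times z=\lambda(x,z)\omega$ for an alternating form $\lambda$. The pairs lying there satisfy
\[
g-\gamma\lambda=0,\qquad h-\delta\lambda=0 .
\]
The conics $g$ and $h$ have no common line, so these two forms are not both zero. Hence these pairs span at most three dimensions, and at most two if the forms are independent.

As $\rank(Z_k)=5$, the forms must be dependent, and there must be two real base points off the line $\omega^\perp$. The symmetric parts $g,h$ are then dependent on $\omega^\perp$, so this line is a component of a conic in the pencil. The pencil has four distinct base points, two real ones on $x_2=0$ and two non-real ones on $x_1=0$. The line $\omega^\perp$ joins two of them and avoids the real ones, so it is $x_1=0$. There $g=0$ and $h\ne0$, so the dependence forces $\gamma=0$. Thus \eqref{eq:dagger} holds.
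\end{proof}

\subsubsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part \textup{(1)}]
It remains to show that under $(\ast)$ there are finitely many complex solutions. Suppose that $\Gamma$ is an irreducible curve of solutions. By Lemma~\ref{lem:lines} it is not a line. If it is a plane curve, then by Lemma~\ref{lem:plane} it is a conic in a non-real plane, and we replace it by $\Gamma\cup\bar\Gamma$. In either case $\dim\cN=4$ and $\Gamma$ spans $\PP(\cN)\cong\PP^3$.

If $\Gamma$ is a twisted cubic, then $\Gamma=\{p(t)\circ q(t)\}$ with one factor of degree at most one, by Lemma~\ref{lem:facts}(1). So $\cN\subset L\circ V$ for a $2$-dimensional $L$, contradicting Lemma~\ref{lem:axis}. Hence $\deg\Gamma\ge4$.

Let $\Delta$ be the $4\times4$ determinant restricted to $\cN$. Its differential is
\begin{equation}\label{eq:diff}
d\Delta_A(A')=\tr\bigl((\adj A)A'\bigr),
\end{equation}
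and $\adj A=0$ on $\Gamma$. So $\Delta$ is singular along $\Gamma$.

\smallskip
\emph{Case 1: $\Delta=0$, or $\Delta$ is the square of an irreducible quadratic form.} Let $Q=\{\Delta=0\}\subset\PP(\cN)$. It contains lines, so its general point $A$ has rank three. Then $\adj A$ is a nonzero multiple of $nn^\top$, where $n=n(A)$ spans $\ker A$. Since $d\Delta=0$ on $Q$, equation \eqref{eq:diff} gives $n^\top A'n=0$ for all $A'\in\cN$.

If $n(A)$ is constant, then $\cN\subset S^2(n^\perp)$, because $Q$ spans $\cN$. This contradicts Lemma~\ref{lem:lines}(3). Otherwise the closure of the set of points $n(A)$ contains an irreducible curve. For each $p\circ q\in\Gamma$, the product $\langle p,n\rangle\langle q,n\rangle$ vanishes on this curve, so one of its factors does. Let $L$ be the orthogonal complement of two fixed points of the curve. Then $\Gamma\subset L\circ V$, so $\cN\subset L\circ V$. This contradicts Lemma~\ref{lem:axis}.

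\smallskip
\emph{Case 2: all other $\Delta$.} No linear factor of $\Delta$ vanishes on a component of $\Gamma$. This is clear if $\Gamma$ is irreducible, and it follows from Lemma~\ref{lem:plane} if $\Gamma$ is a pair of conics. So the product of the nonlinear irreducible factors of $\Delta$ is singular along $\Gamma$. By Lemma~\ref{lem:facts}(2) and $\deg\Gamma\ge4$, this product is not irreducible.

Hence $\Delta=q_1q_2$ for two non-proportional irreducible quadratic forms. The quadrics $Q_j=\{q_j=0\}$ have at most isolated singularities, so $\Gamma\subset Q_1\cap Q_2$. By Lemma~\ref{lem:facts}(3), the ideal of $\Gamma$ is $(q_1,q_2)$. Therefore
\[
\adj A=q_2B_1+q_1B_2,
\]
with $B_1,B_2$ symmetric matrices of linear forms on $\cN$. Multiplying by $A$ gives $q_2AB_1+q_1AB_2=q_1q_2I$. So
\[
AB_1=q_1P,\qquad AB_2=q_2(I-P)
\]
for a constant matrix $P$. Taking determinants gives $q_2\det B_1=q_1^3\det P$, so $\det P=0$. Likewise $\det(I-P)=0$.

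The matrix $q_1PA=AB_1A$ is symmetric, so $PA=AP^\top$ for all $A\in\cN$. The same identity then holds for every polynomial in $P$. Let $L$ be the generalized $0$-eigenspace of $P$, and $M$ the sum of the other generalized eigenspaces. Both are nonzero. The projection $P_0$ onto $L$ along $M$ is a polynomial in $P$, so $P_0A(I-P_0)^\top=0$. That is,
\[
\cN\subset S^2L\oplus S^2M .
\]
Now $\Delta$ is the product of the determinants of the two blocks. So $\dim L=\dim M=2$, and we may assume that the $L$-block has determinant $q_1$.

At a general point of $Q_1$, the image of $A$ is the sum of $M$ and a line in $L$. This line varies. Otherwise the $L$-block would be a multiple of a fixed square on $Q_1$, hence on $\cN$, giving $q_1=0$. So $M$ is the intersection of these images, and $L$ is recovered from $Q_2$ in the same way. Complex conjugation permutes $Q_1$ and $Q_2$, so it preserves $\{L,M\}$. This contradicts Lemma~\ref{lem:block}.
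\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Suppose there are infinitely many real solutions. By part (1) and Lemma~\ref{lem:ineq}, only the case of a collinear image remains. Say $y_3=0$ for every pair. Then $\cN$ contains the three forms $x_jy_3$, and it also contains a $3\times3$ matrix of rank two. So it is spanned by the $x_jy_3$ and one real form in $x$ and $y_1,y_2$, given by a $2\times3$ matrix $F$. Up to scale, a real solution $E$ consists of $F$ and a third row $r^\top$.

Suppose $F$ has rank two. Then $E^\top E=F^\top F+rr^\top$ must be a multiple of the orthogonal projection onto the row space of $F$. The multiple is necessarily the largest eigenvalue of $F^\top F$. This leaves at most two choices of $r$, a contradiction.

So $F$ has rank one. After a change of frames preserving the line $y_3=0$, the form is $x_3y_2$. Then $Xy_3=0$ and $x_3Y$ is real for every pair, so $\cP$ has type IV.
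\end{proof}

\appendix
\section{Facts about curves and surfaces}\label{app}

We use the following standard facts over $\CC$. See \cite{Hartshorne} for background.

\begin{lem}\label{lem:facts}
\leavevmode
\begin{enumerate}
\item A morphism $\PP^1\to\PP(S^2V)$ of degree $d$, all of whose values have rank exactly two, has the form $p(t)\circ q(t)$. Here $p,q:\PP^1\to\PP(V)$ are morphisms whose degrees add up to $d$.
\item A reduced curve in the singular locus of an irreducible surface of degree $d$ in $\PP^3$ has degree at most $(d-1)(d-2)/2$.
\item If a reduced curve of degree at least four in $\PP^3$ lies on two distinct irreducible quadrics, then their equations generate its homogeneous ideal.
\item In an algebraic family of linear subspaces of $\PP^n$, those meeting a fixed projective variety in positive dimension form a Zariski closed subset.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Ordered pairs of distinct points of $\PP(V)$ form an unramified double cover of the rank two locus, and $\PP^1$ is simply connected.

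(2) A general plane section is an irreducible curve of degree $d$, so it has at most $(d-1)(d-2)/2$ singular points.

(3) By B\'ezout's theorem, the complete intersection is supported on the curve and is generically reduced. The ideal of a complete intersection has no embedded primes, so it is radical.

(4) This is upper semicontinuity of fiber dimension for a proper morphism.
\end{proof}

\end{document}
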